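# The deformation theorem for stability conditions, by merging factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the effective form of Bridgeland's deformation theorem, for an arbitrary quadratic form $Q$. The main new step shows that the inequality $Q\ge0$ for semistable objects survives deformation. We take one Harder–Narasimhan filtration and merge adjacent factors when their phases meet. The proof uses no Jordan–Hölder filtrations, finiteness of walls, Harder–Narasimhan polygons, quasi-abelian categories or normal forms for $Q$.

## 1. Introduction

Let $\mathcal D$ be a triangulated category and $v\colon K(\mathcal D)\to\Lambda$ a homomorphism to a free abelian group of finite rank. Let $Q$ be a quadratic form on $\Lambda_{\mathbb R}$, possibly degenerate. Put

$$C=\{x\in\Lambda_{\mathbb R}: Q(x)\ge0\},$$

$$\Omega=\{Z\in\operatorname{Hom}(\Lambda,\mathbb C): Q\text{ is negative definite on }\ker Z\subset\Lambda_{\mathbb R}\}.$$

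Thus $Z\in\Omega$ if and only if $Z$ has no zero on $C\setminus\{0\}$.

A pre-stability condition $(Z,\mathcal P)$ has the *support property with respect to $Q$* if $Z\in\Omega$ and $v(E)\in C$ for every semistable object $E$. Let $\operatorname{Stab}_Q$ be the set of these. The space $\operatorname{Stab}$ of stability conditions is the union of the sets $\operatorname{Stab}_Q$ over all quadratic forms. Let $\mathcal Z\colon\operatorname{Stab}\to\operatorname{Hom}(\Lambda,\mathbb C)$ be the map $(Z,\mathcal P)\mapsto Z$. The remaining definitions are recalled in §2.

**Theorem.** *Let $\sigma=(Z,\mathcal P)\in\operatorname{Stab}_Q$. Let $\Omega_Z$ be the connected component of $\Omega$ containing $Z$, and let $U_\sigma$ be the connected component of $\mathcal Z^{-1}(\Omega)$ containing $\sigma$. Then:*

1. *$U_\sigma$ is open in $\operatorname{Stab}$, and $\mathcal Z\colon U_\sigma\to\Omega_Z$ is a surjective covering map.*
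2. *Every stability condition in $U_\sigma$ has the support property with respect to $Q$.*

*In particular, $\operatorname{Stab}$ is a complex manifold, and every path in $\Omega$ starting at $Z$ lifts uniquely to a path in $\operatorname{Stab}$ starting at $\sigma$.*

This is [Bay19, Theorem 1.2], with the connected component made explicit. We also show that $\operatorname{Stab}_Q\to\Omega$ is a covering over all of $\Omega$, if empty fibres are allowed over the other components.

### Previous proofs

Bridgeland [Bri07] proved the local deformation theorem using quasi-abelian categories. The support property was formulated by Kontsevich and Soibelman [KS08]. Bayer, Macrì and Stellari [BMS16, Proposition A.5] first proved the theorem above, by reducing it to Bridgeland's.

Bayer [Bay19] then gave a direct proof, which is to my knowledge the simplest one available. The exposition in [Cha19] follows it, and recent papers such as [Li26, Xu26] refer to [Bri07] and [Bay19] for the deformation theorem.

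### What is new

The new contribution is the proof, chiefly Lemma 2. To preserve $Q\ge0$, Bayer starts with a counterexample and *splits* it into Jordan–Hölder factors at successive walls. He must show that these walls and factors exist and that the process stops. We start with the Harder–Narasimhan (HN) filtration for the original stability condition and *merge* its factors. This stops because the filtration is finite.

The other steps become shorter as well.

| Task | In [Bay19] | Here |
|---|---|---|
| Preserving $Q\ge0$ | Walls, Jordan–Hölder factors, exclusion of an infinite descent (§6) | A shortest filtration (Lemma 2) |
| Existence of HN filtrations | HN polygons and comparison of their boundary lengths (§§3, 5) | One linear estimate and an induction |
| Arbitrary forms and deformations | Normal forms, the $\widetilde{\mathrm{GL}}{}_2^+(\mathbb R)$-action, two enlargements of $\Lambda$ (§§4, 7) | Multiplication by $i$; the signature plays no role |
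| Bounding the distance moved | Two comparison lemmas for slicings (§2) | A symmetry provided by Lemma 2 |

We keep two ideas of Bayer: varying the real and imaginary parts separately, each on a fixed heart, and bounding the classes of destabilising subobjects through their HN factors. Lemma 1 is standard (cf. [BMS16, Appendix A]). Step 3 of Proposition 3 is the classical argument with maximally destabilising quotients, and Lemma 4 is a case of [Bri07, Lemma 6.4]. The merging move resembles the "pool adjacent violators" algorithm of isotonic regression. Everything is proved below, apart from the foundational facts in §2.

## 2. Definitions and standard facts

We write $Z(E)$, $Q(E)$ and $\|E\|$ for the values of these functions at $v(E)$.

A *slicing* $\mathcal P$ consists of strictly full additive subcategories $\mathcal P(\phi)\subset\mathcal D$, for $\phi\in\mathbb R$, such that:

- $\mathcal P(\phi+1)=\mathcal P(\phi)[1]$;
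- $\operatorname{Hom}(\mathcal P(\phi),\mathcal P(\psi))=0$ for $\phi>\psi$;
- every $E\ne0$ has a finite filtration by exact triangles, its *HN filtration*, with nonzero factors in $\mathcal P(\phi_1),\dots,\mathcal P(\phi_n)$, where $\phi_1>\dots>\phi_n$.

Nonzero objects of $\mathcal P(\phi)$ are *semistable of phase $\phi$*. A *pre-stability condition* $\sigma=(Z,\mathcal P)$ is a slicing together with a *charge* $Z\in\operatorname{Hom}(\Lambda,\mathbb C)$ that sends such objects into $\mathbb R_{>0}e^{i\pi\phi}$. Put $\phi^+_\sigma(E)=\phi_1$, $\phi^-_\sigma(E)=\phi_n$, and

$$d(\sigma,\tau)=\sup_{E\neq0}\ \max_{\pm}\ |\phi^\pm_\sigma(E)-\phi^\pm_\tau(E)|\in[0,\infty].$$

The topology on $\operatorname{Stab}$ is induced by the generalised metric $d$ on slicings and the usual topology on charges.

Let $\mathcal A$ be the heart of a bounded t-structure. A charge $Z$ is a *stability function* on $\mathcal A$ if every nonzero $E\in\mathcal A$ has $Z(E)\in\mathbb R_{>0}e^{i\pi\phi_Z(E)}$ for some *phase* $\phi_Z(E)\in(0,1]$. A nonzero subobject $A\subset E$ is *destabilising* if $\phi_Z(A)>\phi_Z(E)$, and $E$ is *$Z$-semistable* if it has no such subobject. An HN filtration in $\mathcal A$ is a finite filtration with $Z$-semistable factors of strictly decreasing phases.

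We use the following facts.

**(F1)** [Bri07, Proposition 5.3 and its proof.] Pre-stability conditions correspond to pairs $(Z,\mathcal A)$, where $Z$ is a stability function on a heart $\mathcal A$ whose nonzero objects all have HN filtrations. For $\phi\in(0,1]$, the nonzero objects of $\mathcal P(\phi)$ are the $Z$-semistable objects of $\mathcal A$ of phase $\phi$. The HN factors of $E\in\mathcal D$ are those of its shifted cohomology objects $H^k_{\mathcal A}(E)[-k]$.

**(F2)** In a short exact sequence of nonzero objects of $\mathcal A$, either all three phases agree, or the middle one lies strictly between the other two. So semistability can also be tested on quotients. If $\sigma$ corresponds to $(Z,\mathcal A)$, then nonzero subobjects of $E\in\mathcal A$ have phase at most $\phi^+_\sigma(E)$, and nonzero quotients have phase at least $\phi^-_\sigma(E)$.

**(F3)** We have $\operatorname{Hom}(E,F)=0$ if $\phi^-_\sigma(E)>\phi^+_\sigma(F)$. The condition $\phi^+_\sigma\le\phi$ is preserved by extensions.

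## 3. Merging factors

**Lemma 1.** *Let $Z\in\Omega$ and $x,y\in C$. If $Z(x)=\lambda Z(y)$ with $\lambda>0$, then $x+y\in C$.*

*Proof.* Since $x-\lambda y\in\ker Z$, we have $Q(x-\lambda y)\le0$. Hence

$$\lambda\,Q(x+y)=(1+\lambda)\bigl(Q(x)+\lambda Q(y)\bigr)-Q(x-\lambda y)\ge0.\qquad\square$$

**Lemma 2.** *Let $(Z_t)_{t\in[0,1]}$ be a continuous path in $\Omega$ of stability functions on a heart $\mathcal A$, with $(Z_0,\mathcal A)\in\operatorname{Stab}_Q$. Then $Q(E)\ge0$ for every $Z_1$-semistable object $E\in\mathcal A$.*

*Proof.* Call a filtration $0=E_0\subsetneq\dots\subsetneq E_n=E$ *good* if its factors $F_j=E_j/E_{j-1}$ all satisfy $Q(F_j)\ge0$, and the closed set

$$T=\{t\in[0,1]:\ \phi_{Z_t}(F_1)\ge\dots\ge\phi_{Z_t}(F_n)\}$$

is nonempty. The HN filtration of $E$ for $Z_0$ is good. Choose a good filtration with $n$ minimal. It suffices to show that $n=1$.

Suppose $n\ge2$, and let $t=\max T$. If all the inequalities defining $T$ were strict at $t$, continuity would force $t=1$. Then $E_1$ would destabilise $E$ for $Z_1$, which is impossible. So $\phi_{Z_t}(F_j)=\phi_{Z_t}(F_{j+1})$ for some $j$.

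Delete $E_j$ from the filtration. The merged factor $E_{j+1}/E_{j-1}$ has this same $Z_t$-phase, and it satisfies $Q\ge0$ by Lemma 1. We obtain a shorter good filtration, a contradiction. $\square$

## 4. Deforming on a fixed heart

Given a norm on $\Lambda_{\mathbb R}$, we equip $\operatorname{Hom}(\Lambda,\mathbb C)$ with the operator norm.

**Proposition 3.** *Let $\sigma=(Z,\mathcal P)\in\operatorname{Stab}_Q$, and let $\|\cdot\|$ be a norm on $\Lambda_{\mathbb R}$ such that*

$$\|x\|\le|Z(x)|\quad\text{for all }x\in C.\tag{1}$$

*Let $u\in\operatorname{Hom}(\Lambda,\mathbb C)$ be real-valued or purely imaginary, with $\varepsilon:=\|u\|<1$. Then there is $\tau\in\operatorname{Stab}_Q$ with charge $W=Z+u$ and $d(\sigma,\tau)\le\varepsilon/2$.*

*Proof.* The bijection $(Z,\mathcal P)\mapsto\bigl(iZ,\mathcal P(\,\cdot-\tfrac12)\bigr)$ of $\operatorname{Stab}_Q$ preserves $d$ and condition (1), and it replaces $u$ by $iu$. So we may assume that $u$ is real-valued. Let $\mathcal A$ be the heart of $\sigma$. We show that $\tau=(W,\mathcal A)$ works.

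**Step 1. For $t\in[0,1]$, the charge $Z_t=Z+tu$ lies in $\Omega$ and is a stability function on $\mathcal A$.**

By (1),

$$|Z_t(x)-Z(x)|\le\varepsilon|Z(x)|\quad\text{for all }x\in C.\tag{2}$$

So $Z_t$ has no zero on $C\setminus\{0\}$, that is, $Z_t\in\Omega$.

Since $\operatorname{Im}Z_t=\operatorname{Im}Z$, it remains to consider nonzero $E\in\mathcal A$ with $Z(E)\in\mathbb R_{<0}$. All HN factors of such an object have phase $1$. Hence $E\in\mathcal P(1)$ and $v(E)\in C$, and (2) gives $Z_t(E)\in\mathbb R_{<0}$.

**Step 2. For each nonzero $E\in\mathcal A$, the $W$-destabilising subobjects of $E$ have only finitely many classes in $\Lambda$.**

For $A\in\mathcal A$, let $A^+\subset A$ be the step of its $\sigma$-HN filtration that collects the factors of phase greater than $\frac12$. These are exactly the factors with $\operatorname{Re}Z<0$. By (1), every HN factor $F$ of $A$ satisfies $\|F\|\le\operatorname{Im}Z(F)+|\operatorname{Re}Z(F)|$. Summing over the factors gives

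$$\|A\|\le\operatorname{Im}Z(A)-2\operatorname{Re}Z(A^+)+\operatorname{Re}Z(A).\tag{3}$$

Now let $A\subset E$ be $W$-destabilising. We bound the three terms in turn.

- We have $\operatorname{Im}Z(A)\le\operatorname{Im}Z(E)$, because $E/A\in\mathcal A$.

- By (F3), $\operatorname{Hom}(A^+,E/E^+)=0$, so $A^+\subset E^+$. By (F2), the quotient $E^+/A^+$ is zero or has $Z$-phase greater than $\frac12$. Hence $-\operatorname{Re}Z(A^+)\le-\operatorname{Re}Z(E^+)$.

- If $\operatorname{Re}W(A)>0$, then $0<\phi_W(E)<\phi_W(A)<\frac12$. The formula $\operatorname{Re}W=\operatorname{Im}Z\cdot\cot(\pi\phi_W)$ then gives $\operatorname{Re}W(A)\le\operatorname{Re}W(E)$. So in all cases $\operatorname{Re}W(A)\le|W(E)|$, and therefore $\operatorname{Re}Z(A)\le|W(E)|+\varepsilon\|A\|$.

Substituting in (3), we get

$$(1-\varepsilon)\|A\|\le\operatorname{Im}Z(E)-2\operatorname{Re}Z(E^+)+|W(E)|.$$

The right side is independent of $A$, and bounded subsets of $\Lambda$ are finite.

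**Step 3. The pair $\tau=(W,\mathcal A)$ lies in $\operatorname{Stab}_Q$.**

In this step, phases and semistability refer to $W$. We construct an HN filtration of $E\ne0$ by induction on the number $N(E)$ of classes in Step 2. If $N(E)=0$, then $E$ is semistable.

Otherwise, by (F2), the quotients of $E$ of phase less than $\phi_W(E)$ are exactly its quotients by destabilising subobjects. They have finitely many classes. So we can choose one, $E/A$, of least phase and, subject to that, with $|W(E/A)|$ largest. It has no quotient of smaller phase, so it is semistable.

A subobject that destabilises $A$ also destabilises $E$, and its class differs from $v(A)$. Thus $N(A)<N(E)$, and $A$ has an HN filtration. Its last factor $A/B$ has phase greater than $\phi_W(E/A)$. Otherwise $E/B$ would have either smaller phase than $E/A$, or the same phase and larger $|W|$. Appending $E$ to the filtration of $A$ therefore gives an HN filtration of $E$.

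By (F1), $\tau$ is a pre-stability condition. By Step 1 and Lemma 2, its semistable objects in $\mathcal A$ satisfy $Q\ge0$, and hence so do their shifts. So $\tau\in\operatorname{Stab}_Q$.

**Step 4. We have $d(\sigma,\tau)\le\varepsilon/2$.**

If $F\in\mathcal A$ is semistable for *either* $\sigma$ or $\tau$, then $v(F)\in C$. So (2) gives

$$|\phi_W(F)-\phi_Z(F)|\le\tfrac1\pi\arcsin\varepsilon\le\varepsilon/2.$$

Let $0\neq E\in\mathcal A$, and let $F\subset E$ be its first $\sigma$-HN factor. By (F2),

$$\phi^+_\sigma(E)=\phi_Z(F)\le\phi_W(F)+\varepsilon/2\le\phi^+_\tau(E)+\varepsilon/2.$$

The same holds with $\sigma$ and $\tau$ exchanged, so $|\phi^+_\sigma(E)-\phi^+_\tau(E)|\le\varepsilon/2$. Using last HN factors, which are quotients of $E$, we get the same bound for $\phi^-$. Since $\sigma$ and $\tau$ have the same heart, (F1) extends both bounds to all nonzero $E\in\mathcal D$. $\square$

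## 5. The covering

**Lemma 4.** *Two pre-stability conditions $\sigma,\tau$ with the same charge $Z$ and with $d(\sigma,\tau)<\frac12$ are equal.*

*Proof.* Let $E$ be $\sigma$-semistable of phase $\phi$. Let $A\to E\to G$ be the exact triangle in which $A$ is the first $\tau$-HN factor of $E$. Its phase $\psi$ satisfies $\psi<\phi+\frac12$.

If $G\ne0$, then $\phi^+_\tau(G[-1])<\psi-1$, so $\phi_\sigma^+(G[-1])<\psi-\frac12<\phi$. Applying (F3) to the triangle $G[-1]\to A\to E$ gives $\phi^+_\sigma(A)\le\phi$. So all $\sigma$-HN factors of $A$ have phases in $(\psi-\frac12,\phi]$. If $\psi>\phi$, this forces $\operatorname{Im}(e^{-i\pi\psi}Z(A))<0$, whereas $Z(A)\in\mathbb R_{>0}e^{i\pi\psi}$. Hence $\psi\le\phi$.

All $\tau$-HN factors of $E$ thus have phases in $(\phi-\frac12,\phi]$. Since $\operatorname{Im}(e^{-i\pi\phi}Z(E))=0$, they all have phase $\phi$. So $E$ is $\tau$-semistable of phase $\phi$. The converse follows by symmetry. $\square$

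*Proof of the Theorem.* Fix any $Z_0\in\Omega$. It has no zero on the compact intersection of $C$ with a unit sphere. After rescaling the norm, we may therefore assume that $2\|x\|\le|Z_0(x)|$ on $C$. Every charge within distance $1$ of $Z_0$ then satisfies (1), and so lies in $\Omega$. In particular, $\Omega$ is open.

Let $\mathbb B$ be the open ball of radius $\frac18$ about $Z_0$. Let $\rho\in\operatorname{Stab}_Q$ have charge $Y\in\mathbb B$, and let $W\in\mathbb B$. The intermediate charge $\operatorname{Re}W+i\operatorname{Im}Y$ is within distance $\frac14$ of $Z_0$. So we can apply Proposition 3 twice, changing first the real part and then the imaginary part. This gives $s_\rho(W)\in\operatorname{Stab}_Q$ with charge $W$ and

$$d\bigl(\rho,s_\rho(W)\bigr)\le\|W-Y\|<\tfrac14.\tag{4}$$

By Lemma 4, it is the only point of $\operatorname{Stab}$ with charge $W$ at distance less than $\frac14$ from $\rho$. Consequently the open set

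$$V_\rho=\{\tau\in\operatorname{Stab}:\ \mathcal Z(\tau)\in\mathbb B,\ d(\rho,\tau)<\tfrac14\}$$

lies in $\operatorname{Stab}_Q$, and $\mathcal Z\colon V_\rho\to\mathbb B$ is a continuous bijection with inverse $s_\rho$. Three conclusions follow.

*(a) The inverse $s_\rho$ is continuous.* Let $\tau=s_\rho(W)$. By (4), $s_\tau(W')\to\tau$ as $W'\to W$. For $W'$ near $W$, the point $s_\tau(W')$ therefore lies in $V_\rho$, and so equals $s_\rho(W')$.

*(b) The ball $\mathbb B$ is evenly covered by $\operatorname{Stab}_Q$.* Let $\rho,\tau\in\operatorname{Stab}_Q$ with $\mathcal Z(\rho)=Z_0$ and $\mathcal Z(\tau)\in\mathbb B$. Then

$$\tau\in V_\rho\iff\rho\in V_\tau\iff\rho=s_\tau(Z_0).$$

So $\operatorname{Stab}_Q\cap\mathcal Z^{-1}(\mathbb B)$ is the disjoint union of the sets $V_\rho$, taken over all $\rho\in\operatorname{Stab}_Q$ with charge $Z_0$. Each of them maps homeomorphically onto $\mathbb B$.

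*(c) The set $\operatorname{Stab}_Q\cap\mathcal Z^{-1}(\mathbb B)$ is open and closed in $\mathcal Z^{-1}(\mathbb B)$.* It is open by (b). Any point of its closure in $\mathcal Z^{-1}(\mathbb B)$ is at distance less than $\frac14$ from one of its points $\rho$, and so lies in $V_\rho\subset\operatorname{Stab}_Q$.

Since $Z_0$ was arbitrary, $\operatorname{Stab}_Q$ is open and closed in $\mathcal Z^{-1}(\Omega)$, and $\operatorname{Stab}_Q\to\Omega$ is a covering, possibly with some empty fibres. Hence $U_\sigma$ is a connected component of $\operatorname{Stab}_Q$, which proves part 2. A connected component of a covering space of a manifold is open and covers a connected component of the base. This proves part 1.

Finally, a lift starting at $\sigma$ of a path in $\Omega$ must stay in $U_\sigma$. So the last assertion of the Theorem is unique path lifting for this covering. $\square$
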